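\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf Density, entropy and fluctuations of the Kipnis--Marchioro--Presutti steady state using Stein's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kipnis--Marchioro--Presutti model of heat conduction in a $d$-dimensional box with a non-constant boundary temperature. No closed form is known for its stationary distribution. For $d\le3$ we find the joint density of all the energies, up to a factor that tends to one in probability. We deduce that the entropy falls short of its local equilibrium value by a Gaussian constant, of the form that Derrida, Lebowitz and Speer obtained formally for the exclusion process. For $d\ge4$ the entropy deficit diverges, and the steady state is asymptotically singular to local equilibrium. The fluctuations are Gaussian in every dimension. For $d=1$, the order statistics mixture proposed by Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim is asymptotically exact in total variation. The proofs use a multiplicative form of Stein's method, based on moment duality.
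\end{abstract}

\section{Introduction}
The model of Kipnis, Marchioro and Presutti [1982], or KMP model, is a standard test case for the theory of systems driven out of equilibrium. Our aim is to approximate its stationary distribution in all of its variables at once. We first define the model.

Let $\Lambda=\{1,\dots,N-1\}^d$. Consider the edges of $\mathbb Z^d$ with at least one endpoint in $\Lambda$, and let $\partial\Lambda$ be the set of their endpoints outside $\Lambda$. Fix a positive function $\varphi\in C^2([0,1]^d)$ that is not constant on the boundary of the cube. The state is a vector $\xi\in[0,\infty)^\Lambda$, and each edge $xy$ is updated at rate one by
\begin{align*}
(\xi_x,\xi_y)&\mapsto\big(S(\xi_x+\xi_y),\,(1-S)(\xi_x+\xi_y)\big)&&\text{if }x,y\in\Lambda,\\
\xi_x&\mapsto S(\xi_x+\zeta)&&\text{if }y\in\partial\Lambda.
\end{align*}
Here $S$ is uniform on $[0,1]$, $\zeta$ is exponential with mean $\varphi(y/N)$, and both are drawn independently at each update. We write $\mu_N$ for the stationary distribution.

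One reads $\xi_x$ as the energy of an oscillator. Neighbours pool their energy and share it at random, while each boundary site is a heat bath. Since the baths have different temperatures, heat keeps flowing through the box in stationarity.

Kipnis, Marchioro and Presutti [1982] used duality to prove \emph{local equilibrium} for the chain: a fixed number of neighbouring energies are asymptotically independent exponentials. The whole configuration is harder to describe, because weak correlations extend across the system. The literature suggests three questions about it, which to our knowledge have remained open.

The first concerns fluctuations. For $d=1$, Bertini, Gabrielli and Lebowitz [2005] predicted from macroscopic fluctuation theory that they are Gaussian, with a long-range covariance like the one found by Spohn [1983] for the exclusion process.

The second concerns the law itself. Bertini et al.\ [2007] observed that the predicted rate function is that of independent exponentials whose means are uniform order statistics. This mixture is not the steady state, even for one oscillator, although such mixtures are exact for the integrable harmonic models [Carinci et al., 2023]. The closest work to ours is by De Masi, Ferrari and Gabrielli [2024]. They proved that $\mu_N$ is a mixture of exponentials, with a mixing law that is not explicit. For $d=1$ they also bounded its covariances and proved a law of large numbers. This leaves open whether the explicit mixture approximates $\mu_N$.

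The third concerns entropy. For the one-dimensional exclusion process, Bahadoran [2007] showed that the stationary entropy agrees with that of local equilibrium to leading order. Derrida, Lebowitz and Speer [2007] then argued, by a formal expansion, that the next term is a constant which can be computed as if the steady state were Gaussian. Does this hold for the KMP model, and in which dimensions?

We answer all three questions. The method is adapted from Gan and Wilke-Berenguer [2024], who approximate stationary laws in population genetics. They compare generators on polynomials, pass to a moment dual, and bound the Stein factors by replacing the dual particles with independent ones. To reach a density we must do this for all degrees together, and control relative errors.

\subsection{Approximating distributions}
Let $u$ be the discrete harmonic function on $\Lambda$ with $u_y=\varphi(y/N)$ on $\partial\Lambda$. Then $u_x$ is the mean of $\xi_x$ under $\mu_N$. The \emph{local equilibrium} $\nu_N$ is the product of the exponential laws with means $u_x$. Set
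\[
\omega_x=\frac{\xi_x}{u_x}-1,\qquad L_N=\frac{d\mu_N}{d\nu_N},\qquad H_N=\int L_N\log L_N\,d\nu_N .
\]
The log-density of $\nu_N$ is affine in $\xi$, and the two laws have the same means. So $H_N$ is also the Gibbs--Shannon entropy of $\nu_N$ minus that of $\mu_N$.

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the Euclidean product and norm on $\mathbb R^\Lambda$. Vectors other than temperatures are extended by zero to $\partial\Lambda$. Let $(\Delta f)_x=\sum_{y\sim x}(f_y-f_x)$ and $P_t=e^{t\Delta/2}$. Let $\Gamma$ be the diagonal matrix with entries $\Gamma_x=\frac12\sum_{y\sim x}(u_y-u_x)^2$, and define
\begin{equation}\label{eq:K}
K=\int_0^\infty P_t\Gamma P_t\,dt,\qquad (A_N)_{xy}=\frac{K_{xy}}{u_xu_y}.
\end{equation}
The continuum version of $A_N$ is the non-negative operator $A$ on $L^2([0,1]^d)$ with kernel
\begin{equation}\label{eq:A}
A(x,y)=\frac1{U(x)U(y)}\int_0^\infty\!\!\int p_t(x,z)\,|\nabla U(z)|^2\,p_t(z,y)\,dz\,dt .
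\end{equation}
Here $U$ is harmonic in the cube with boundary values $\varphi$, and $p_t$ is the transition density of Brownian motion killed at the boundary.

For $d=1$ we have a second approximation. Suppose without loss of generality that $\varphi(0)<\varphi(1)$. Let $T^*_1\le\dots\le T^*_{N-1}$ be the order statistics of $N-1$ independent uniform variables on $[\varphi(0),\varphi(1)]$. Write $\mu_N^*$ for the law of conditionally independent exponentials with means $T_x^*$.

\subsection{Main results}
\begin{theorem}\label{thm:main}
The following hold as $N\to\infty$.
\begin{enumerate}
\item If $d\le3$, then $\mu_N$ and $\nu_N$ are mutually contiguous. The operator $A$ is Hilbert--Schmidt, and if $a_1,a_2,\dots$ are its eigenvalues, then
\[
H_N\to\frac12\sum_i\big(a_i-\log(1+a_i)\big)\in(0,\infty).
\]
\item If $d\ge4$, then $\dtv(\mu_N,\nu_N)\to1$, $H_N\to\infty$ and $H_N=N^{d-4+o(1)}$.
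\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:chain}
Let $d=1$ and $\lambda=\frac12\log(\varphi(1)/\varphi(0))$. Then $\dtv(\mu_N,\mu_N^*)\to0$, and
\[
H_N\to\lambda\coth\lambda-1-\frac12\log\frac{\sinh(\sqrt5\,\lambda)}{\sqrt5\,\sinh\lambda}.
\]
\end{theorem}

Neither theorem requires the temperature differences to be small. Section~2 gives the results in full, including the fluctuations and the formula for the density. Section~3 contains the proofs.

\section{Full results \& additional discussion}
Throughout, $c,c_0,C,C_0,C_1$ are positive constants depending only on $d$ and $\varphi$, and $N$ is taken sufficiently large. The values of $c$ and $C$ may change from line to line. Put
\[
\kappa=N^{-1}\ \ (d=1),\qquad \kappa=N^{-2}\log N\ \ (d=2),\qquad\kappa=N^{-2}\ \ (d\ge3).
\]

\begin{theorem}\label{thm:clt}
In every dimension, for all $b\in\mathbb R^\Lambda$ with $\|b\|_\infty\le c$,
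\[
\Big|\log\int e^{\ip b\omega}d\mu_N-\tfrac12\ip b{(I+A_N)b}\Big|\le C\big(\|b\|_\infty+\kappa\big)\|b\|^2 .
\]
In particular, for continuous $\psi$, the law of $N^{-d/2}\sum_x\psi(x/N)\omega_x$ under $\mu_N$ converges to the centred normal law with variance $\ip\psi{(I+A)\psi}_{L^2}$.
\end{theorem}

For a non-negative definite matrix $B$, let
\[
Q_B(\omega)=\tfrac12\ip\omega{B(I+B)^{-1}\omega}-\tfrac12\log\det(I+B).
\]
This is the log-likelihood ratio of the normal law $\mathrm N(0,I+B)$ to $\mathrm N(0,I)$.

\begin{theorem}\label{thm:density}
Let $d\le3$.
\begin{enumerate}
\item $\log L_N-Q_{A_N}(\omega)\to0$ in probability, under $\nu_N$ and under $\mu_N$.
\item Under $\nu_N$, the variables $L_N\log L_N$ are uniformly integrable, and $\log L_N$ converges in law to
\[
Q_\infty=\frac12\sum_i\Big(\frac{a_i}{1+a_i}Z_i^2-\log(1+a_i)\Big),
\]
where the $Z_i$ are independent standard normal variables.
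\item If $V_N\subset\Lambda$ and $|V_N|=o(N^d)$, then the total variation distance between the marginals of $\mu_N$ and $\nu_N$ on $V_N$ tends to zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\ge4$. Then $\dtv(\mu_N,\nu_N)\to1$, and $cN^{d-4}\le H_N\le CN^{d-4}\log^2N$.
\end{theorem}

Theorem~\ref{thm:main} follows from the last two theorems. Uniform integrability gives contiguity in one direction, and the finiteness of $Q_\infty$ gives it in the other. The limit of $H_N$ is $\E[Q_\infty e^{Q_\infty}]$, the relative entropy of $\bigotimes_i\mathrm N(0,1+a_i)$ to $\bigotimes_i\mathrm N(0,1)$. For $d\ge4$, singularity forces $H_N\to\infty$.

The threshold has a simple explanation. The kernel \eqref{eq:A} has the singularity of a Green function, which is square integrable exactly when $d\le3$. A central limit theorem then gives singularity for $d\ge4$, but for $d\le3$ it gives only a lower bound on the entropy. The main content of Theorem~\ref{thm:density} is that no statistic of the microscopic configuration carries further information.

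\begin{remark}
Gaussian stationary fluctuations are known for the exclusion process [Landim, Milan\'es and Olla, 2008], and have been studied for exclusion and inclusion processes in general domains by Dello Schiavo, Portinale and Sau [2024]. See also Landim and Sethuraman [2026] for non-equilibrium fluctuations of gradient exclusion processes with $d\le3$. For a reaction--diffusion steady state, the relative entropy method bounds the analogue of $H_N$ by $O(1)$, $O(\log N)$ and $O(N^{d-2})$ when $d=1$, $d=2$ and $d\ge3$ respectively [Gon\c calves et al., 2024]. For the KMP model, the true order is smaller than these whenever $d\ge2$.
\end{remark}

\begin{remark}
Our proofs use the mixture structure of $\mu_N$, so they do not cover the exclusion process. We give no rate of convergence in Theorems~\ref{thm:chain} and~\ref{thm:density}, and the bounds in Theorem~\ref{thm:high} differ by a logarithmic factor.
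\end{remark}

\section{Proofs of main results}
We work with the random means of the exponentials. The \emph{hidden temperature process} has states $(T_x)$, with $T_y=u_y$ on $\partial\Lambda$. Each edge $xy$ is updated at rate one, and its endpoints in $\Lambda$ then take the common value $(1-S)T_x+ST_y$. We use the following published result; see Giardin\`a, Redig and van Tol [2024] for extensions.

\begin{theorem}[De Masi, Ferrari and Gabrielli, 2024]\label{thm:dfg}
The hidden temperature process has a unique stationary law, supported on $[\min\varphi,\max\varphi]^\Lambda$. If $T$ has this law, then $\mu_N$ is the law of conditionally independent exponentials with means $T_x$.
\end{theorem}

From now on $T$ has this law. Stationarity gives $\E T_x=u_x$. We put
\[
\delta_x=\frac{T_x}{u_x}-1,\qquad D(h,h')=\prod_{x\in\Lambda}\frac1{1-h_xh'_x}.
\]
The entries of $\delta$ lie in a fixed compact subset of $(-1,\infty)$.

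\subsection{Introduction to Stein's method}
In the generator approach of Barbour [1990], two stationary laws are compared through their generators. Our reference law for $T-u$ is $\mathrm N(0,K)$, which is stationary for the diffusion $dY=\frac12\Delta Y\,dt+\Gamma^{1/2}dW$. The comparison has three steps.
\begin{enumerate}
\item Moment duality turns the stationarity of $T$ into an equation $\cB Z=0$ for a generating function $Z$ of its centred moments. This equation characterises $Z$.
\item The matrix $K$ solves the Stein equation $\frac12(\Delta K+K\Delta)=-\Gamma$ for two independent dual particles. Random walk estimates then give the Stein factors.
\item A Taylor expansion shows that $\exp(\frac12\ip f{Kf})$ nearly solves $\cB Z=0$. A maximum principle converts this into a bound on the relative error.
\end{enumerate}
Generating functions of duality polynomials are an established tool; see Redig and Sau [2018]. The function $D$ suits our problem because it is also the inner product of two exponential likelihood ratios, as \eqref{eq:inner} below shows.

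\subsection{Stein's method for the hidden temperature}
For $f\in\mathbb R^\Lambda$ with small entries, let
\[
Z(f)=\E\prod_{x\in\Lambda}\frac1{1-f_x(T_x-u_x)} .
\]
For small $\rho>0$, let $\cS_\rho$ be the compact set of vectors with $f_x=t_x/(1-u_xt_x)$ and $|t_x|\le2\rho$ for all $x$. It contains $[-\rho,\rho]^\Lambda$ and is contained in $[-4\rho,4\rho]^\Lambda$.

Orient each edge $e=(x,y)$ so that $x\in\Lambda$, and write $\nabla f=f_y-f_x$. For $s\in[0,1]$ define
\[
g=u_y-u_x,\qquad\tilde f=\frac{f_y}{1+gf_y},\qquad r=\tilde f-f_x,\qquad v=f_x+sr,
\]
\begin{equation}\label{eq:w}
z=-gr(1+gf_y)=-g\nabla f+g^2f_xf_y,\qquad w=\frac1{(1+gf_y)(1-gv)}=\frac1{1-(1-s)z}.
\end{equation}
Let $f'=f^{e,s}$ agree with $f$, except that $f'_x=v$ and, if $y\in\Lambda$, $f'_y=v/(1-gv)$. The $t$-coordinate of each updated site is $v/(1+u_xv)$, which lies between $t_x$ and $t_y$. Hence $\cS_\rho$ is preserved. Our characterising operator is
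\[
\cB F(f)=\sum_e\int_0^1\big[w\,F(f^{e,s})-F(f)\big]\,ds .
\]

\begin{lemma}\label{lem:dual}
We have $\cB Z=0$ on $\cS_\rho$. Let $F$ be continuous on $\cS_\rho$ with $F(0)=1$. If $\cB F\le0$ on $\cS_\rho$ then $Z\le F$, and if $\cB F\ge0$ on $\cS_\rho$ then $Z\ge F$.
\end{lemma}
\begin{proof}
Fix an edge, and put $a=T_x-u_x$ and $b=T_y-u_x$. The factors at $x$ and $y$ in the product defining $Z$ multiply to $[(1+gf_y)(1-f_xa)(1-\tilde fb)]^{-1}$. An update replaces $a$ and $b$ here by $V=(1-s)a+sb$. This is also correct for a boundary edge, where $\tilde f=0$. Expanding in power series,
\[
\int_0^1\frac{ds}{(1-f_xV)(1-\tilde fV)}
=\sum_{n\ge0}\frac1{n+1}\sum_{i=0}^na^ib^{n-i}\sum_{j=0}^nf_x^j\tilde f^{\,n-j}
=\int_0^1\frac{ds}{(1-va)(1-vb)} .
\]
This is the KMP moment duality, in which the $n$ dual particles on the edge are redistributed uniformly. Now $1-vb=(1-gv)(1-f'_y(T_y-u_y))$, for boundary edges as well. So the stationarity of $T$ gives $\cB Z=0$.

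Suppose that $\cB F\le0$. Let $\theta=\min F/Z$ and $J=F-\theta Z$, so that $J\ge0$ and $\cB J\le0$. If $J(f)=0$, these inequalities and continuity force $J(f^{e,s})=0$ for all $e$ and $s$. When $f$ vanishes at one endpoint of $e$, a choice of $s\in\{0,1\}$ makes $f^{e,s}$ vanish at both. Working inwards from the boundary, we reach the zero vector in finitely many steps. Thus $J(0)=0$ and $\theta=1$. For the other case use $\theta=\max F/Z$.
\end{proof}

Let $G=N^{-2}(-\Delta)^{-1}$ and $\cE(f)=\sum_e(\nabla f)^2=-\ip f{\Delta f}$. The orthonormal eigenvectors of $G$ are
\[
e_k(x)=(2/N)^{d/2}\prod_i\sin(\pi k_ix_i/N),\qquad k\in\{1,\dots,N-1\}^d,
\]
with eigenvalues between $c|k|^{-2}$ and $C|k|^{-2}$. Also $((-\Delta)^{-1}1)_x\le x_1(N-x_1)/2$ by the maximum principle. Therefore
\begin{equation}\label{eq:green}
0\le G_{xy}\le C\kappa,\qquad\sum_yG_{xy}\le C,\qquad N^{-2}\|f\|^2\le C\cE(f).
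\end{equation}
We write $\Pi=\Pi_n$ for the projection onto the $e_k$ with $k\in\{1,\dots,n\}^d$, and identify its range with $\mathbb R^{n^d}$ through this basis. Let $A^{(n)}$ be the compression of $A$ to the corresponding continuum sine functions. The symbol $\preceq$ denotes the order of quadratic forms.

\begin{lemma}[Stein factors]\label{lem:factors}
On every edge $|u_y-u_x|\le C/N$. Moreover:
\begin{enumerate}
\item $0\le K_{xy}\le CG_{xy}$, and $\cE(Kf)+\cE(Gf)\le CN^{-2}\|f\|^2$.
\item $\ip{h/u}{G(h/u)}\le C\ip h{Gh}$, and $0\preceq A_N\preceq CG$.
\item Identify $f$ with the step function $N^{d/2}f_{\lfloor Nx\rfloor}$. Then $A_N\to A$ strongly. In particular $\Pi A_N\Pi\to A^{(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $u=\varphi(\cdot/N)$ on the whole boundary of $\{0,\dots,N\}^d$. The discrete Laplacian of $\varphi(\cdot/N)$ is $O(N^{-2})$. So the maximum principle gives $|u_x-\varphi(x/N)|\le CN^{-2}x_i(N-x_i)$ for every $i$. This proves the gradient bound on edges touching the boundary. The increments of $u$ in a fixed direction are harmonic elsewhere, so the bound holds on all edges.

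Thus $\Gamma_x\le CN^{-2}$. As $\int_0^\infty P_t^2dt=(-\Delta)^{-1}$, we obtain $0\le K\le CG$ both entrywise and as quadratic forms. By the spectral theorem,
\[
\cE(Kf)^{1/2}\le\|f\|\int_0^\infty\|(-\Delta)^{1/2}P_t\|\,\|\Gamma\|\,\|P_t\|\,dt
\le\frac{C\|f\|}{N^2}\int_0^\infty\frac{e^{-ct/N^2}}{\sqrt t}\,dt\le\frac{C\|f\|}N .
\]
Also $\cE(Gf)=N^{-2}\ip f{Gf}$. This proves the first part. The gradient bound and \eqref{eq:green} give $\cE(f/u)\le C\cE(f)$. Inverting this inequality of quadratic forms gives the second part.

For the third part, $u_{\lfloor Nx\rfloor}\to U(x)$ uniformly, by the gradient bound and uniqueness for the Dirichlet problem. The difference quotients converge locally uniformly in the interior [Courant, Friedrichs and Lewy, 1928]. Hence $N^2\Gamma\to|\nabla U|^2$ boundedly and almost everywhere. The sine expansion shows that $P_{N^2t}$ converges strongly to the killed Brownian semigroup and has norm at most $e^{-ct}$. Now rescale time in \eqref{eq:K} and use dominated convergence.
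\end{proof}

All of our results rest on the following approximation theorem.

\begin{theorem}\label{thm:stein}
In every dimension, if $0<\epsilon\le c_0$ and $\|h\|_\infty\le\epsilon$, then
\[
\Big|\log\E D(h,\delta)-\tfrac12\ip h{A_Nh}\Big|
\le C\Big\{\epsilon\ip h{Gh}+\Big(\kappa+\frac{\|h\|_\infty^2}\epsilon\Big)\|h\|^2\Big\}.
\]
\end{theorem}
\begin{proof}
We have $\E D(h,\delta)=Z(h/u)$. By Lemma~\ref{lem:factors}, it suffices to prove that for $f\in\cS_\rho$ and small $\epsilon\ge\rho>0$,
\begin{equation}\label{eq:goal}
\big|\log Z(f)-\tfrac12\ip f{Kf}\big|\le C\big\{\epsilon\ip f{Gf}+(\kappa+\rho^2/\epsilon)\|f\|^2\big\}.
\end{equation}
For a sign $\sigma=\pm1$ and $\alpha,\beta\in[0,1]$, put
\[
\Phi_1(f)=\tfrac12\ip f{(K+\sigma\alpha G)f},\qquad\Phi_2(f)=\tfrac12\|f\|^2,\qquad
\Phi=\Phi_1+\sigma\beta\Phi_2,\qquad F=e^\Phi .
\]
The constants below do not depend on $\alpha$ or $\beta$. Let $p=(K+\sigma\alpha G)f$. By \eqref{eq:green} and Lemma~\ref{lem:factors}, $\|p\|_\infty\le C\rho$ and $\cE(p)\le CN^{-2}\|f\|^2$.

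On an edge, write $m=|f_x|+|f_y|\le C\rho$. The definitions give
\begin{equation}\label{eq:incr}
r=\nabla f+O(m^2/N),\qquad f_x'-f_x=sr,\qquad
\frac v{1-gv}-f_y=-(1-s)r\big(1+O(m/N)\big).
\end{equation}
In particular $\sum_er^2\le C\cE(f)$, by \eqref{eq:green}. Also $|w-1|\le C|r|/N$ and $|\Phi(f')-\Phi(f)|\le C\rho|r|$. Expanding the exponential,
\begin{equation}\label{eq:taylor}
\frac{\cB F(f)}{F(f)}=\sum_e\int_0^1\big[(w-1)+\Phi(f')-\Phi(f)\big]ds+O\big((\rho^2+N^{-2})\cE(f)\big).
\end{equation}
We treat the contributions of $w$, $\Phi_1$ and $\Phi_2$ in turn.

By \eqref{eq:w}, $\int_0^1(w-1)ds=z/2+O(r^2/N^2)$. Harmonicity of $u$ gives $\sum_eg\nabla f=0$. Using $2f_xf_y=f_x^2+f_y^2-(\nabla f)^2$, we find
\begin{equation}\label{eq:t1}
\sum_e\int_0^1(w-1)\,ds=\tfrac12\ip f{\Gamma f}+O\big(N^{-2}\cE(f)\big).
\end{equation}

Next, the entries of $K+\sigma\alpha G$ are $O(\kappa)$, and $p$ vanishes on $\partial\Lambda$. So on every edge \eqref{eq:incr} gives
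\[
\int_0^1[\Phi_1(f')-\Phi_1(f)]\,ds
=-\tfrac12\nabla f\,\nabla p+O\Big(\frac{m^2|\nabla p|}N+\frac{\rho m|r|}N+\kappa r^2\Big).
\]
The main terms sum to $\frac12\ip{\Delta f}p$, which the Stein equation evaluates. By Cauchy--Schwarz, the first error sums to $O(\rho N^{-2}\|f\|^2)$. The second sums to at most
\[
C\rho N^{-1}\|f\|\cE(f)^{1/2}\le C\big\{\epsilon N^{-2}\|f\|^2+(\rho^2/\epsilon)\cE(f)\big\}.
\]
Hence
\begin{equation}\label{eq:t2}
\begin{split}
\sum_e\int_0^1[\Phi_1(f')-\Phi_1(f)]\,ds
={}&-\tfrac12\ip f{\Gamma f}-\tfrac12\sigma\alpha N^{-2}\|f\|^2\\
&+O\big(\epsilon N^{-2}\|f\|^2+(\kappa+\rho^2/\epsilon)\cE(f)\big).
\end{split}
\end{equation}

Finally, on an interior edge,
\[
\int_0^1[\Phi_2(f')-\Phi_2(f)]\,ds
=-\frac{r\nabla f}2+\frac{r^2}3+O\Big(\frac{m^2|r|}N\Big)
=-\frac{(\nabla f)^2}6+O\Big(\frac{m^2(|r|+|\nabla f|)}N\Big).
\]
On a boundary edge this expression is an upper bound, because setting $f_y'=0$ can only lower $\Phi_2$. The errors sum to $O(\rho\,\cE(f))$ by \eqref{eq:green}. So for small $\rho$,
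\begin{equation}\label{eq:t3}
\sum_e\int_0^1[\Phi_2(f')-\Phi_2(f)]\,ds\le-\tfrac1{12}\cE(f).
\end{equation}

Substituting \eqref{eq:t1}--\eqref{eq:t3} in \eqref{eq:taylor}, the terms involving $\Gamma$ cancel, and
\[
\sigma\frac{\cB F(f)}{F(f)}\le\Big(C_1\epsilon-\frac\alpha2\Big)N^{-2}\|f\|^2
+\Big(C_1\big(\kappa+\rho^2/\epsilon\big)-\frac\beta{12}\Big)\cE(f).
\]
Take $\alpha=2C_1\epsilon$ and $\beta=12C_1(\kappa+\rho^2/\epsilon)$. Both are at most one when $\epsilon$ is small and $N$ is large. Then $\sigma\cB F\le0$, and Lemma~\ref{lem:dual}, applied with each sign, yields \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}
Put $h_x=b_x/(1-b_x)$. Conditioning on $T$ in Theorem~\ref{thm:dfg} gives
\[
\log\int e^{\ip b\omega}d\mu_N=\sum_x\big(-b_x-\log(1-b_x)\big)+\log\E D(h,\delta).
\]
The sum is $\frac12\|b\|^2+O(\|b\|_\infty\|b\|^2)$. Apply Theorem~\ref{thm:stein} with $\epsilon=\|h\|_\infty$ to the last term. Since $G$ and $A_N$ have bounded operator norms and $\|h-b\|\le C\|b\|_\infty\|b\|$, the stated bound follows. Taking $b_x=tN^{-d/2}\psi(x/N)$ and using Lemma~\ref{lem:factors} shows that the moment generating functions converge. \qed

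\subsection{Proof of Theorem~\ref{thm:density}}
We use a truncated second moment argument, a technique from the testing of mixtures [Ingster and Suslina, 2003]. The first two lemmas hold in every dimension.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item The covariance matrix $\Sigma$ of $\delta$ satisfies $\Sigma\preceq C(G+\kappa I)$.
\item Let $\rho_N=C_0\kappa^{1/2}\log N$ and $\cG=\{\|\delta\|_\infty\le\rho_N\}$. If $C_0$ is large, then $\PP(\cG^c)\le CN^{-2d}$. Also $\Var T_x\ge\Gamma_x/(3d)$.
\item For fixed $n$, the vector $\Pi\delta$ converges in law to $\mathrm N(0,A^{(n)})$, and its moment generating function converges too.
\end{enumerate}
\end{lemma}
\begin{proof}
As $t\to0$,
\[
\log\E D(th,\delta)=\frac{t^2}2\Big(\ip h{\Sigma h}+\sum_xh_x^2\Sigma_{xx}\Big)+O(t^3).
\]
So the first part follows from Theorem~\ref{thm:stein} with $\epsilon=c_0$. In particular $\varsigma^2:=\max_x\Var T_x\le C\kappa$.

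For the second part, realise $T$ as the time-zero state of the stationary chain $(T(i))_{i\in\mathbb Z}$ that updates a uniformly chosen edge at each step. Each update is multiplication by a stochastic matrix. Thus $T_x=\sum_yq_i(y)T_y(-i)$, where $q_i$ is a probability vector on $\Lambda\cup\partial\Lambda$ determined by the last $i$ updates, and independent of $T(-i)$. The mean of $q_i(\Lambda)$ is the survival probability of a killed random walk, so it tends to zero.

It follows that $M_i=\sum_yq_i(y)u_y$, the conditional mean of $T_x$ given those updates, is a martingale from $u_x$ to $T_x$. Its increments are at most $C/N$. The conditional variance of $T_x$ is the variance of a convex combination of the $T_y$, so it never exceeds $\varsigma^2$. By Doob's inequality, after any stopping time the martingale moves by more than $2\varsigma$ with conditional probability at most $1/4$. Iterating,
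\[
\PP\big(|T_x-u_x|>j(2\varsigma+C/N)\big)\le4^{-j},
\]
and a union bound controls $\cG^c$. The first update involving $x$ changes the martingale by $S(u_y-u_x)$, for a uniformly chosen neighbour $y$. This increment has second moment $\Gamma_x/(3d)$.

For the third part, let $h$ have fixed coordinates $t$ in the range of $\Pi$, so that $\|h\|_\infty=O(N^{-d/2})$. Theorem~\ref{thm:stein} with $\epsilon=\|h\|_\infty$ gives $\E D(h,\delta)\to\exp(\frac12\ip t{A^{(n)}t})$. Moreover
\[
0\le\log D(h,\delta)-\ip h\delta\le\|h\|^2\|\delta\|_\infty^2,
\]
and the right side is bounded and tends to zero in probability. Since $\E e^{2\ip h\delta}\le\E D(2h,\delta)$ is bounded, $\E e^{\ip h\delta}$ has the same limit as $\E D(h,\delta)$.
\end{proof}

For $h\in(-1,\infty)^\Lambda$, the product of exponentials with means $u_x(1+h_x)$ has $\nu_N$-density
\[
\ell(h)=\prod_x\frac1{1+h_x}\exp\Big(\frac{(1+\omega_x)h_x}{1+h_x}\Big).
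\]
Thus $L_N=\E\ell(\delta)$, where $\E$ averages over hidden temperatures only. When all $h_xh_x'<1$, direct integration gives
\begin{equation}\label{eq:inner}
\int\ell(h)\ell(h')\,d\nu_N=D(h,h').
\end{equation}
Define
\[
R=\ip\delta{G\delta}+\rho_N^2\|\delta\|^2,\qquad
\tau_n=\sum_{k\notin\{1,\dots,n\}^d}|k|^{-4}+N^d\kappa^2\log^2N,
\]
where the sum is over $k\in\{1,\dots,N-1\}^d$. By Lemma~\ref{lem:delta} and \eqref{eq:green},
\begin{equation}\label{eq:R}
\E\ip\delta{G(I-\Pi)\delta}+\rho_N^2\E\|\delta\|^2\le C\tau_n,\qquad\text{and in particular}\quad\E R\le C\tau_0 .
\end{equation}
If $d\le3$, then $\limsup_N\tau_n\le C/(n+1)$.

For an integer $M\ge0$, let $\chi$ be the indicator of $\cG\cap\{R<M\}$. Put $L^<=\E[\chi\ell(\delta)]$ and $L^>=L_N-L^<$. Let $(\delta',R',\chi')$ be an independent copy of $(\delta,R,\chi)$, and let $\Psi(t)=t\max(\log t,0)$.

\begin{lemma}\label{lem:ui}
We have $\E[\chi'D(\delta',\delta)^2]\le e^{CM}$, $\int(L^<)^2d\nu_N\le e^{CM}$, and
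\[
\int\Psi(L^>)\,d\nu_N\le C\,\E[1+R;\,R\ge M]+Ce^{-M}+CN^{-d}.
\]
\end{lemma}
\begin{proof}
Suppose that $\|\delta'\|_\infty\le\rho_N$. Since $(1-t)^2\ge1-2t$, Theorem~\ref{thm:stein} with $\epsilon=c_0$ gives
\begin{equation}\label{eq:second}
\E[D(\delta',\delta)^2\mid\delta']\le\E[D(2\delta',\delta)\mid\delta']\le e^{CR'}.
\end{equation}
Together with \eqref{eq:inner}, this proves the first two bounds.

Let $\pi_j$ be the probability of $\cG\cap\{j\le R<j+1\}$, and let $\ell_j$ be the conditional mean of $\ell(\delta)$ on this event. By \eqref{eq:inner} and \eqref{eq:second}, $\int\ell_j^2d\nu_N\le\pi_j^{-1}e^{C(j+1)}$. Jensen's inequality therefore gives
\[
\int\Psi(\ell_j)\,d\nu_N\le1+\int\ell_j\log\ell_j\,d\nu_N\le\log(1/\pi_j)+C(j+1).
\]
On $\cG^c$ we use instead $\int\ell(\delta)\log\ell(\delta)\,d\nu_N=\sum_x(\delta_x-\log(1+\delta_x))\le CN^d$. The function $\Psi$ is convex and $\Psi(0)=0$, so
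\[
\int\Psi(L^>)\,d\nu_N\le\sum_{j\ge M}\pi_j\big(\log(1/\pi_j)+C(j+1)\big)+CN^d\,\PP(\cG^c).
\]
The inequality $\pi\log(1/\pi)\le j\pi+e^{-j}$ completes the proof.
\end{proof}

The next two lemmas compute the contribution of the low modes and show that the remaining modes can be ignored.

\begin{lemma}\label{lem:low}
For fixed $n$ there is a sequence $r_N\to\infty$, with $r_N=o(N^{d/2})$, having the following property. If $\eta$ is a random vector such that $\Pi\eta$ converges in law to $\mathrm N(0,A^{(n)})$, then
\[
L^{(n)}_\eta:=\E\big[\ell(\Pi\eta);\,\|\Pi\eta\|\le r_N\big]
\]
satisfies $L^{(n)}_\eta-\exp Q_{\Pi A_N\Pi}(\omega)\to0$ in $\nu_N$-probability.
\end{lemma}
\begin{proof}
Under $\nu_N$ the $\omega_x$ are independent and centred, with variance one. Let $h$ range over a fixed ball in the range of $\Pi$, so that $\|h\|_\infty=O(N^{-d/2})$. By Taylor expansion, $\log\ell(h)-\ip h\omega+\frac12\|h\|^2$ is $O(N^{-d/2})$ in $L^2(\nu_N)$. Both $\ell(h)$ and $e^{\ip h\omega}$ are bounded in $L^2(\nu_N)$. Hence
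\[
\ell(h)-e^{\ip h\omega-\|h\|^2/2}\to0\quad\text{in }L^1(\nu_N),
\]
uniformly on the ball. This remains true when the radius $r_N$ grows slowly enough.

The exponential here equals $e^{\|\Pi\omega\|^2/2}e^{-\|h-\Pi\omega\|^2/2}$, and $\Pi\omega$ is tight. So, with an error tending to zero in probability, we may remove the restriction $\|\Pi\eta\|\le r_N$ and replace $\Pi\eta$ by its Gaussian limit. The resulting Gaussian integral is $\exp Q_{A^{(n)}}(\Pi\omega)$. Finally, $\Pi A_N\Pi\to A^{(n)}$.
\end{proof}

\begin{lemma}\label{lem:highmodes}
If $d\le3$, then $\lim_{n\to\infty}\limsup_{N\to\infty}\|L_N-L_\delta^{(n)}\|_{L^1(\nu_N)}=0$.
\end{lemma}
\begin{proof}
Fix $M\ge1$ and $n$. If $\chi=1$, then $\|\Pi\delta\|^2\le Cn^2M$ and $\|\Pi\delta\|_\infty=O(N^{-d/2})$. Put $\bar L=\E[\chi\ell(\Pi\delta)]$. For large $N$, both $L_N-L^<$ and $L_\delta^{(n)}-\bar L$ have $L^1$-norm at most $\PP(\chi=0)\le C/M+o(1)$. By \eqref{eq:inner},
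\[
\int(L^<-\bar L)^2d\nu_N=\E\,\chi\chi'\big[D(\delta,\delta')-2D(\delta,\Pi\delta')+D(\Pi\delta,\Pi\delta')\big].
\]
On the event $\chi\chi'=1$, both $D(\delta,\Pi\delta')$ and $D(\Pi\delta,\Pi\delta')$ are bounded and equal $\exp(\ip\delta{\Pi\delta'}+o(1))$, uniformly. On the same event,
\[
W:=\log\frac{D(\delta,\delta')}{D(\delta,\Pi\delta')}=\ip\delta{(I-\Pi)\delta'}+O(\rho_N^2\|\delta\|^2)+o(1).
\]
By Lemma~\ref{lem:delta},
\[
\E\ip\delta{(I-\Pi)\delta'}^2=\|(I-\Pi)\Sigma(I-\Pi)\|_\HS^2\le C\tau_n .
\]
Together with \eqref{eq:R}, this gives $\E[\chi\chi'\min(1,|W|)^2]\le C\tau_n+o(1)$. Now use $1-e^{-W}\le\min(1,|W|)$, Cauchy--Schwarz and Lemma~\ref{lem:ui}:
\[
\int(L^<-\bar L)^2d\nu_N=\E\big[\chi\chi'D(\delta,\delta')(1-e^{-W})\big]+o(1)\le Ce^{CM}\tau_n^{1/2}+o(1).
\]
Let $N\to\infty$, then $n\to\infty$, and finally $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
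By Lemma~\ref{lem:factors}, $A_N=G^{1/2}OG^{1/2}$ for a matrix $O$ of bounded operator norm. H\"older's inequality for Schatten norms gives $\|A_N\|_\HS\le C$, so that $A$ is Hilbert--Schmidt. It also gives
\begin{equation}\label{eq:hs}
\|A_N-\Pi A_N\Pi\|_\HS\le C\|(I-\Pi)G\|_\HS^{1/2}\|G\|_\HS^{1/2}\le Cn^{-1/4}.
\end{equation}
For non-negative definite $B$ and $B'$, we claim that
\begin{equation}\label{eq:Qlip}
\int|Q_B-Q_{B'}|\,d\nu_N\le C\big(1+\|B\|_\HS+\|B'\|_\HS\big)\|B-B'\|_\HS .
\end{equation}
Indeed, $B\mapsto B(I+B)^{-1}$ is $1$-Lipschitz in Hilbert--Schmidt norm, by the resolvent identity. So $Q_B-Q_{B'}$ has variance at most $C\|B-B'\|_\HS^2$. The mean of $Q_B$ is $\frac12\Tr[B(I+B)^{-1}-\log(I+B)]$, whose gradient in $B$ is $-\frac12B(I+B)^{-2}$. This proves \eqref{eq:Qlip}.

By \eqref{eq:hs} and \eqref{eq:Qlip}, the variables $Q_{A_N}(\omega)$ are tight, and lie within $Cn^{-1/4}$ of $Q_{\Pi A_N\Pi}(\omega)$ in $L^1(\nu_N)$. Lemmas~\ref{lem:low} and~\ref{lem:highmodes} now prove the first part under $\nu_N$.

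By the central limit theorem, $Q_{\Pi A_N\Pi}(\omega)$ converges in law to $Q_{A^{(n)}}$ evaluated at Gaussian white noise. The bound \eqref{eq:Qlip} also holds for white noise. Hence all non-negative finite-rank approximations of $A$ in Hilbert--Schmidt norm give the same limit, and spectral truncation identifies it as $Q_\infty$. Thus $\log L_N$ converges in law to $Q_\infty$.

The variables $R$ are uniformly integrable. To see this, note that $\ip\delta{G\Pi\delta}$ has bounded moments by Lemma~\ref{lem:delta}, while the rest of $R$ has mean at most $C\tau_n$. Now
\[
\Psi(L_N)\le\Psi(2L^<)+2\Psi(L^>)+2L^> .
\]
By Lemma~\ref{lem:ui}, the first term is uniformly integrable for fixed $M$. The means of the other two tend to zero as $N\to\infty$ and then $M\to\infty$. This completes the second part. It also shows that $\mu_N$ is contiguous to $\nu_N$, which completes the first.

For the third part, we have shown that for large $N$ the density $L_N$ is arbitrarily close in $L^1(\nu_N)$ to $\vartheta(\Pi\omega)$, where $\vartheta$ is $\exp Q_{A^{(n)}}$ truncated at a large constant. Set the coordinates of $\omega$ in $V_N$ to zero. This changes $\Pi\omega$ by a vector of mean square $O(|V_N|N^{-d})=o(1)$. As $\vartheta$ is bounded and continuous, $L_N$ is therefore arbitrarily close in $L^1$ to a variable independent of $(\xi_x)_{x\in V_N}$. Its conditional mean given these coordinates, which is the density of the marginal, thus tends to one in $L^1$.
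\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}
Since $U$ is not constant, $|\nabla U|\ge c$ on some ball in the interior of the cube. Take $x,y$ in a smaller concentric ball. Restrict the integral \eqref{eq:A} to $|x-y|^2\le t\le2|x-y|^2$ and $|z-x|\le|x-y|$. There both heat kernels are at least $c|x-y|^{-d}$, so $A(x,y)\ge c|x-y|^{2-d}$. For $d\ge4$ this is not square integrable. Hence $\|A^{(n)}\|_\HS\to\infty$, while the operator norms stay bounded.

By Theorem~\ref{thm:clt}, $\Pi\omega$ converges in law to $\mathrm N(0,I+A^{(n)})$ under $\mu_N$. Under $\nu_N$ it converges to $\mathrm N(0,I)$. The Hellinger affinity of these limits is
\[
\prod_a\Big(\frac{2\sqrt{1+a}}{2+a}\Big)^{1/2}\le\exp\big(-c\|A^{(n)}\|_\HS^2\big),
\]
where $a$ runs over the eigenvalues of $A^{(n)}$. Total variation distance is lower semicontinuous under weak convergence, so letting $n\to\infty$ gives $\dtv(\mu_N,\nu_N)\to1$.

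Lemma~\ref{lem:ui} with $M=0$, together with \eqref{eq:R}, gives $H_N\le C(1+\tau_0)\le CN^{d-4}\log^2N$.

For the lower bound, let $H_x$ be the relative entropy of the marginals at $x$. Since $\nu_N$ is a product, $H_N\ge\sum_xH_x$. Put $X=\xi_x/u_x$. The statistic $\frac12X^2-2X+1$ has mean $\E\delta_x^2$ under $\mu_N$, mean zero under $\nu_N$, and bounded second moment under both. By Cauchy--Schwarz, $(\E\delta_x^2)^2$ is at most a constant times the squared Hellinger distance of the marginals, and hence at most $CH_x$. Lemma~\ref{lem:delta} and the convergence $N^2\Gamma\to|\nabla U|^2$ now give $H_N\ge c\sum_x\Gamma_x^2\ge cN^{d-4}$. \qed

\subsection{Proof of Theorem~\ref{thm:chain}}
Put $\gamma=\varphi(1)-\varphi(0)$ and $\delta_x^*=T_x^*/u_x-1$. Here $u$ is linear, so $K_{xy}=\gamma^2x(N-y)/N^3$ for $x\le y$. The classical moment formulas for order statistics show that $\delta^*$ is centred with covariance $\frac N{N+1}A_N$. Hence
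\[
\E\|(I-\Pi)\delta^*\|^2\le C\Tr[(I-\Pi)G]\le C/n .
\]
Convergence of the uniform quantile process to the Brownian bridge shows that $\Pi\delta^*$ converges in law to $\mathrm N(0,A^{(n)})$.

By Pinsker's inequality, $\|\ell(h)-\ell(h')\|_{L^1(\nu_N)}\le C\|h-h'\|$ when the entries lie in a fixed compact subset of $(-1,\infty)$. So the density $L_N^*=\E\ell(\delta^*)$ of $\mu_N^*$ satisfies
\[
\limsup_N\|L_N^*-L^{(n)}_{\delta^*}\|_{L^1(\nu_N)}\le Cn^{-1/2}.
\]
Apply Lemma~\ref{lem:low} to both $\delta$ and $\delta^*$, and use Lemma~\ref{lem:highmodes}. This gives $L_N-L_N^*\to0$ in $\nu_N$-probability. Since $L_N$ is uniformly integrable,
\[
\dtv(\mu_N,\mu_N^*)=\int(L_N-L_N^*)_+\,d\nu_N\to0 .
\]

It remains to find the eigenvalues of $A$. In the variable $t=U(x)$, the equation $A\psi=a\psi$ says that $y=U\psi$ solves $-at^2y''=y$ and vanishes at $\varphi(0)$ and $\varphi(1)$. The solutions are
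\[
y(t)=\sqrt t\,\sin\Big(\frac{i\pi}{2\lambda}\log\frac t{\varphi(0)}\Big),\qquad
a_i=\frac{4\lambda^2}{\lambda^2+i^2\pi^2},\qquad i=1,2,\dots.
\]
Euler's expansions of $\coth$ and $\sinh$ give
\[
\sum_ia_i=2(\lambda\coth\lambda-1),\qquad\prod_i(1+a_i)=\frac{\sinh(\sqrt5\,\lambda)}{\sqrt5\,\sinh\lambda}.
\]
Substituting these in Theorem~\ref{thm:main} completes the proof. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bahadoran, C. (2007). On the convergence of entropy for stationary exclusion processes with open boundaries. \emph{J. Stat. Phys.} 126.
\item Barbour, A. D. (1990). Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84.
\item Bertini, L., De Sole, A., Gabrielli, D., Jona-Lasinio, G. and Landim, C. (2007). Stochastic interacting particle systems out of equilibrium. \emph{J. Stat. Mech.} P07014.
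\item Bertini, L., Gabrielli, D. and Lebowitz, J. L. (2005). Large deviations for a stochastic model of heat flow. \emph{J. Stat. Phys.} 121.
\item Carinci, G., Franceschini, C., Frassek, R., Giardin\`a, C. and Redig, F. (2023). Large deviations and additivity principle for the open harmonic process. arXiv:2307.14975.
\item Courant, R., Friedrichs, K. and Lewy, H. (1928). \"Uber die partiellen Differenzengleichungen der mathematischen Physik. \emph{Math. Ann.} 100.
\item De Masi, A., Ferrari, P. A. and Gabrielli, D. (2024). Hidden temperature in the KMP model. \emph{J. Stat. Phys.} 191. arXiv:2310.01672.
\item Dello Schiavo, L., Portinale, L. and Sau, F. (2024). Scaling limits of random walks, harmonic profiles, and stationary nonequilibrium states in Lipschitz domains. \emph{Ann. Appl. Probab.} 34.
\item Derrida, B., Lebowitz, J. L. and Speer, E. R. (2007). Entropy of open lattice systems. \emph{J. Stat. Phys.} 126.
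\item Gan, H. L. and Wilke-Berenguer, M. (2024). Stationary distribution approximations of two-island Wright-Fisher and seed-bank models using Stein's method. arXiv preprint.
\item Giardin\`a, C., Redig, F. and van Tol, B. (2024). Intertwining and propagation of mixtures for generalized KMP models and harmonic models. arXiv:2406.01160.
\item Gon\c calves, P., Jara, M., Marinho, R. and Menezes, O. (2024). CLT for NESS of a reaction-diffusion model. \emph{Probab. Theory Related Fields} 190.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Kipnis, C., Marchioro, C. and Presutti, E. (1982). Heat flow in an exactly solvable model. \emph{J. Stat. Phys.} 27.
\item Landim, C., Milan\'es, A. and Olla, S. (2008). Stationary and nonequilibrium fluctuations in boundary driven exclusion processes. \emph{Markov Process. Related Fields} 14.
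\item Landim, C. and Sethuraman, S. (2026). Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.
\item Redig, F. and Sau, F. (2018). Factorized duality, stationary product measures and generating functions. \emph{J. Stat. Phys.} 172.
\item Spohn, H. (1983). Long range correlations for stochastic lattice gases in a non-equilibrium steady state. \emph{J. Phys. A} 16.
\end{list}
\end{document}
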